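\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title[EI categories of Cartan type]{The category algebras of EI categories of Cartan type: a proof by eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wang proved that the category algebra of a free EI category of Cartan type is isomorphic to an algebra of Geiss, Leclerc and Schr\"oer. We give a short proof by linear algebra, valid in all characteristics at once. One eigenspace decomposition shows that the two algebras have the same modules.
\end{abstract}

\maketitle

\section{Introduction}

A finite category is called EI if all of its endomorphisms are invertible. The free EI categories of Li \cite{Li} generalize path categories: they are built from an acyclic quiver carrying a group at each vertex and a biset on each arrow.

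Let $k$ be a field, and let $(C,D,\Omega)$ be a Cartan triple, consisting of a symmetrizable Cartan matrix, a symmetrizer and an orientation. Geiss, Leclerc and Schr\"oer \cite{GLS} attach to it a $k$-algebra $H(C,D,\Omega)$, defined by a quiver with nilpotent loops. Chen and Wang \cite{CW} attach to it a free EI category $\mathcal{C}(C,D,\Omega)$ with cyclic automorphism groups. Their main result \cite[Theorem 4.3]{CW} is that, if $k$ has enough roots of unity, then
\[
k\mathcal{C}(C,D,\Omega)\simeq H(C',D',\Omega')
\]
for an explicit Cartan triple $(C',D',\Omega')$ depending on the characteristic $p$ of $k$. These categories are related to skew group algebras and folding in \cite{CW2}, and Hu \cite{Hu} builds on the theorem to treat preprojective algebras.

The proof in \cite{CW}, which is the only one we know, presents each side as a tensor algebra and then matches the generating bimodules. The matching occupies \cite[Section 5]{CW}. There, three cyclic group algebras are split into local factors, the embeddings between them are followed through this splitting and through a change of variables, and a tensor product is decomposed accordingly. The argument is written out for $p>0$.

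We give a proof that needs no tensor algebras and no decomposition of bimodules; see Theorem \ref{thm:main}. A module over the category algebra is a family of representations of cyclic groups, joined by linear maps that are equivariant for certain common subgroups. Each of these groups is the product of its $p'$-part and its $p$-part. The eigenspaces of the $p'$-parts give the vertices of the new quiver, and the $p$-parts give its nilpotent loops. Equivariance for the $p'$-part selects the arrows, and equivariance for the $p$-part is the commutativity relation of \cite{GLS}. Thus the two algebras have the same modules on every vector space, which forces them to be isomorphic.

The theorem and the constructions in its statement are due to Chen and Wang. So is the substitution $\varepsilon=\eta^{d}-1$ used for the loops; see \cite[Section 5]{CW}. When the group orders are invertible in $k$, a direct passage from representations of a free EI category to representations of a quiver is already found in \cite[Appendix]{Li}, where it yields a Morita equivalence. Our two lemmas are standard, and we include their proofs. No result of the papers just mentioned is used.

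Section 2 contains the definitions and describes the modules over the category algebra. The theorem is stated and proved in Section 3. In Section 4, we read off formulas for the isomorphism and give an example.

Algebras are unital $k$-algebras, modules are left modules, and paths are composed from right to left. A module structure on a vector space is always compatible with its given $k$-structure.

\section{The algebras and categories attached to Cartan triples}

In this section, we fix notation following \cite{GLS} and \cite{CW}.

A \emph{Cartan triple} $(C,D,\Omega)$ consists of the following data. The matrix $C=(c_{ij})\in M_n(\mathbb{Z})$ has $c_{ii}=2$ and $c_{ij}\leq 0$ for $i\neq j$. The matrix $D={\rm diag}(c_1,\dots,c_n)$ has positive integers on its diagonal, and $DC$ is symmetric. The set $\Omega\subset\{1,\dots,n\}^2$ meets $\{(i,j),(j,i)\}$ exactly when $c_{ij}<0$, and the following quiver $Q^\circ$ is required to be acyclic. Its vertices are $1,\dots,n$, and for each $(i,j)\in\Omega$ it has $g_{ij}=\gcd(c_{ij},c_{ji})$ arrows $j\to i$. Greatest common divisors are nonnegative, and $\gcd(0,0)=0$.

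\begin{defn}[{\cite[Section 1.4]{GLS}}]\label{defn:H}
Add to $Q^\circ$ a loop $\varepsilon_i$ at each vertex $i$. The algebra $H(C,D,\Omega)$ is the path algebra of the resulting quiver modulo the relations
\[
\varepsilon_i^{c_i}=0,\qquad
\varepsilon_i^{c_i/\gcd(c_i,c_j)}\,\alpha=\alpha\,\varepsilon_j^{c_j/\gcd(c_i,c_j)},
\]
for all vertices $i$ and all arrows $\alpha\colon j\to i$ of $Q^\circ$.
\end{defn}

Given a right $G$-set $Y$ and a left $G$-set $Z$, we write $Y\times_G Z$ for the set of pairs $(y,z)$ modulo the identifications $(yx,z)=(y,xz)$ for $x\in G$.

Let $X(i)=\langle\eta_i\rangle$ be cyclic of order $c_i$. For $(i,j)\in\Omega$, let $G_{ij}=\langle\eta_{ij}\rangle$ be cyclic of order $\gcd(c_i,c_j)$, and regard it as a subgroup of both $X(i)$ and $X(j)$ via
\begin{equation}\label{equ:emb}
\eta_{ij}\mapsto\eta_i^{c_i/\gcd(c_i,c_j)},\qquad \eta_{ij}\mapsto\eta_j^{c_j/\gcd(c_i,c_j)}.
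\end{equation}
An arrow $\alpha\colon j\to i$ of $Q^\circ$ carries the $(X(i),X(j))$-biset $X(\alpha)=X(i)\times_{G_{ij}}X(j)$. We denote its element $(1,1)$ by $\bar\alpha$. A path $w=\alpha_h\cdots\alpha_1$ through the vertices $i_0,\dots,i_h$ carries the biset
\[
X(w)=X(\alpha_h)\times_{X(i_{h-1})}\cdots\times_{X(i_1)}X(\alpha_1),
\]
and the trivial path at $i$ carries $X(i)$.

\begin{defn}[{\cite[Definition 4.1]{CW}}]
The category $\mathcal{C}=\mathcal{C}(C,D,\Omega)$ has objects $1,\dots,n$. Its morphisms $j\to i$ form the disjoint union of the sets $X(w)$, where $w$ runs through the paths from $j$ to $i$ in $Q^\circ$. They are composed by juxtaposing tuples, or by the group actions if one of the paths is trivial.
\end{defn}

The \emph{category algebra} $k\mathcal{C}$ has the morphisms as a basis. The product of two morphisms is their composite if this exists, and is zero otherwise. The following description of its modules is a special case of \cite[Propositions 3.1 and 3.2]{Li}; compare \cite[Proposition 3.1]{Hu}.

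\begin{lem}\label{lem:mod}
A $k\mathcal{C}$-module structure on a vector space $V$ amounts to
\begin{enumerate}
\item[(a)] a decomposition $V=\bigoplus_i V_i$, with a linear action of $X(i)$ on each $V_i$;
\item[(b)] a $G_{ij}$-equivariant linear map $V_\alpha\colon V_j\to V_i$ for each arrow $\alpha\colon j\to i$ of $Q^\circ$.
\end{enumerate}
The homomorphisms are the linear maps that respect these data.
\end{lem}

\begin{proof}
Given a module, put $V_i={\rm Id}_iV$ and let $V_\alpha$ be the action of $\bar\alpha$. It is equivariant, because $x\bar\alpha=\bar\alpha x$ for $x\in G_{ij}$.

Conversely, given (a) and (b), let $(y,z)\in X(\alpha)$ act as $yV_\alpha z\colon V_j\to V_i$. By equivariance this is well defined, and it is compatible with the actions of $X(i)$ and $X(j)$ on $X(\alpha)$. Hence a tuple in $X(w)$ has a well-defined action, namely the composite of the actions of its entries. This respects composition in $\mathcal{C}$. Letting a morphism with source $j$ act as zero on the summands other than $V_j$, we obtain a module.

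The groups $X(i)$ and the elements $\bar\alpha$ generate $k\mathcal{C}$. So the two constructions are mutually inverse, and the claim on homomorphisms holds.
\end{proof}

\section{The isomorphism of algebras}

In this section, we recall the triple $(C',D',\Omega')$ and prove the theorem.

\subsection{The second Cartan triple}

Let $p\geq 0$ be the characteristic of $k$. Write $c_i=q_id_i$, where $q_i$ is the largest power of $p$ dividing $c_i$ if $p>0$, and $q_i=1$ if $p=0$. Put $q_{ij}=\gcd(q_i,q_j)$ and $d_{ij}=\gcd(d_i,d_j)$. Every $q_i$ is coprime to every $d_j$, so $\gcd(c_i,c_j)=q_{ij}d_{ij}$. Set
\[
\Sigma_{ij}=\{(l,m)\mid 0\leq l<d_i,\ 0\leq m<d_j,\ lq_i\equiv mq_j \ ({\rm mod}\ d_{ij})\}.
\]
The triple $(C',D',\Omega')$ of \cite[Subsection 4.2]{CW}, where $q_i$ is written $p^{r_i}$, is indexed by the pairs $(i,l)$ with $1\leq i\leq n$ and $0\leq l<d_i$. The matrix $C'$ has diagonal entries $2$ and off-diagonal entries
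\[
c'_{(i,l),(j,m)}=\begin{cases}-g_{ij}\,q_j/q_{ij}, & \text{if } (l,m)\in\Sigma_{ij};\\ 0, & \text{otherwise.}\end{cases}
\]
The diagonal matrix $D'$ has the entry $q_i$ at $(i,l)$, and $\Omega'$ consists of the pairs $((i,l),(j,m))$ with $(i,j)\in\Omega$ and $(l,m)\in\Sigma_{ij}$. This is a Cartan triple, since $D'C'$ is visibly symmetric and an oriented cycle for $\Omega'$ would project to one for $\Omega$.

Let us spell out Definition \ref{defn:H} for $H'=H(C',D',\Omega')$. As $q_i/q_{ij}$ and $q_j/q_{ij}$ are coprime, each element $((i,l),(j,m))$ of $\Omega'$ contributes exactly $g_{ij}$ arrows. So the quiver of $H'$ has a loop $\varepsilon_{i,l}$ at each vertex $(i,l)$, and an arrow $\alpha_{l,m}\colon (j,m)\to(i,l)$ for each arrow $\alpha\colon j\to i$ of $Q^\circ$ and each $(l,m)\in\Sigma_{ij}$. The relations are
\begin{align}
\varepsilon_{i,l}^{q_i}&=0,\label{equ:H1}\\
\varepsilon_{i,l}^{q_i/q_{ij}}\,\alpha_{l,m}&=\alpha_{l,m}\,\varepsilon_{j,m}^{q_j/q_{ij}}.\label{equ:H2}
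\end{align}
As for any quiver with relations, an $H'$-module structure on $V$ is a decomposition $V=\bigoplus V_{i,l}$ together with linear maps $\varepsilon_{i,l}$ and $\alpha_{l,m}$ between the summands satisfying these relations.

\subsection{Comparing the modules}

It is well known that an algebra is determined by its modules together with their underlying vector spaces.

\begin{lem}\label{lem:rec}
Let $A$ and $B$ be algebras. Suppose that on each vector space the $A$-module structures correspond bijectively to the $B$-module structures, in such a way that the $A$-linear maps are exactly the $B$-linear maps. Then there is an algebra isomorphism $\Phi\colon B\to A$ such that $b$ and $\Phi(b)$ act alike on every module.
\end{lem}

\begin{proof}
View the regular module $A$ as a $B$-module, and put $\Phi(b)=b\cdot 1_A$. For any element $v$ of any module, the map $a\mapsto av$ is $A$-linear, hence $B$-linear. This gives $\Phi(b)v=bv$, and taking $v=\Phi(b')$ shows that the unital linear map $\Phi$ is multiplicative. By symmetry, there is $\Psi\colon A\to B$ with $\Psi(a)v=av$. Taking $v=1_A$ and $v=1_B$ shows that $\Psi$ is inverse to $\Phi$.
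\end{proof}

In \cite{CW}, all polynomials $t^a-1$ are assumed to split over $k$. Only finitely many of them matter.

\begin{thm}[{Chen--Wang \cite[Theorem 4.3]{CW}}]\label{thm:main}
Let $(C,D,\Omega)$ be a Cartan triple, and let $k$ be a field over which $t^{c_i}-1$ splits for every $i$. Then the $k$-algebras $k\mathcal{C}(C,D,\Omega)$ and $H(C',D',\Omega')$ are isomorphic.
\end{thm}

\begin{proof}
Each polynomial $t^{d_i}-1$ is separable and splits, so $k$ contains a root of unity $\zeta$ of order $d={\rm lcm}(d_1,\dots,d_n)$. Put $\zeta_i=\zeta^{d/d_i}$ and $\zeta_{ij}=\zeta^{d/d_{ij}}$; their orders are $d_i$ and $d_{ij}$. We will use the identity $(1+\varepsilon)^q=1+\varepsilon^q$, valid for any operator $\varepsilon$ when $q$ divides some $q_i$. We now rewrite the data (a) and (b) of Lemma \ref{lem:mod}.

\smallskip
\emph{The vertices.} The group $X(i)$ is the direct product of the subgroups generated by $s_i=\eta_i^{q_i}$ and $u_i=\eta_i^{d_i}$. So an action of $X(i)$ on $V_i$ is a pair of commuting operators $s_i,u_i$ with $s_i^{d_i}=1=u_i^{q_i}$. The roots of $t^{d_i}-1$ are the distinct elements $\zeta_i^{lq_i}$ for $0\leq l<d_i$. Hence giving $s_i$ is the same as giving a decomposition
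\[
V_i=\bigoplus_{0\leq l<d_i}V_{i,l},\qquad\text{where } s_i \text{ acts on } V_{i,l} \text{ as } \zeta_i^{lq_i}.
\]
An operator $u_i$ commutes with $s_i$ if and only if it preserves each $V_{i,l}$. Write its restriction to $V_{i,l}$ as $1+\varepsilon_{i,l}$. Then the condition $u_i^{q_i}=1$ is exactly \eqref{equ:H1}.

\smallskip
\emph{The arrows.} Let $\alpha\colon j\to i$ be an arrow of $Q^\circ$. The group $G_{ij}$ is generated by $\eta_{ij}^{q_{ij}}$ and $\eta_{ij}^{d_{ij}}$. By \eqref{equ:emb}, these two elements act on $V_{i,l}$ as
\[
s_i^{d_i/d_{ij}}=\zeta_{ij}^{lq_i}\qquad\text{and}\qquad u_i^{q_i/q_{ij}}=1+\varepsilon_{i,l}^{q_i/q_{ij}},
\]
and in the same manner on $V_{j,m}$. Therefore, a linear map $V_\alpha\colon V_j\to V_i$ with blocks $\alpha_{l,m}\colon V_{j,m}\to V_{i,l}$ is equivariant if and only if, for all $l$ and $m$,
\[
\zeta_{ij}^{lq_i}\alpha_{l,m}=\zeta_{ij}^{mq_j}\alpha_{l,m}
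\qquad\text{and}\qquad
\varepsilon_{i,l}^{q_i/q_{ij}}\,\alpha_{l,m}=\alpha_{l,m}\,\varepsilon_{j,m}^{q_j/q_{ij}}.
\]
The first condition says that $\alpha_{l,m}=0$ unless $(l,m)\in\Sigma_{ij}$. The second is \eqref{equ:H2}.

\smallskip
Thus the $k\mathcal{C}$-module structures on a vector space correspond bijectively to the $H'$-module structures. A linear map between two modules respects the $V_i$, $s_i$, $u_i$ and $V_\alpha$ if and only if it respects the eigenspaces $V_{i,l}$ and the blocks $\varepsilon_{i,l}$ and $\alpha_{l,m}$. So the homomorphisms agree as well, and Lemma \ref{lem:rec} applies.
\end{proof}

\section{Explicit formulas and an example}

In this section, we record some by-products of the proof.

\begin{rem}
(1) The element
\[
\pi_{i,l}=\frac{1}{d_i}\sum_{a=0}^{d_i-1}\zeta_i^{-alq_i}\eta_i^{aq_i}\in k\mathcal{C}
\]
acts on every module as the projection onto $V_{i,l}$. Hence the isomorphism $\Phi\colon H'\to k\mathcal{C}$ sends the trivial path at $(i,l)$ to $\pi_{i,l}$, and
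\[
\Phi(\varepsilon_{i,l})=(\eta_i^{d_i}-{\rm Id}_i)\,\pi_{i,l},\qquad \Phi(\alpha_{l,m})=\pi_{i,l}\,\bar\alpha\,\pi_{j,m}.
\]

(2) The hypothesis on $k$ is necessary. The arrows of $H'$, including the loops, generate a nilpotent ideal whose quotient is a product of copies of $k$. So every simple $H'$-module has dimension one. On the other hand, each irreducible factor $f$ of $t^{c_i}-1$ gives a simple $k\mathcal{C}$-module $V=V_i=k[t]/(f)$ of dimension $\deg f$, on which $\eta_i$ acts as $t$.
\end{rem}

\begin{exm}
Take $C=\left(\begin{smallmatrix}2&-1\\-2&2\end{smallmatrix}\right)$, $D={\rm diag}(12,6)$ and $\Omega=\{(1,2)\}$, and let $k$ be algebraically closed. Then $k\mathcal{C}$ has dimension $12+6+12=30$. Denote by $\Delta$ the quiver $\bullet\leftarrow\bullet\rightarrow\bullet$.

If $p=2$, then $(q_1,q_2)=(4,2)$, $(d_1,d_2)=(3,3)$ and $\Sigma_{12}=\{(0,0),(1,2),(2,1)\}$. So $k\mathcal{C}$ is a product of three copies of $H(C,{\rm diag}(4,2),\Omega)$.

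If $p=3$, then $(q_1,q_2)=(3,3)$, $(d_1,d_2)=(4,2)$, and $(l,m)\in\Sigma_{12}$ means $l\equiv m\ ({\rm mod}\ 2)$. So $k\mathcal{C}$ is a product of two copies of $k\Delta\otimes k[\varepsilon]/(\varepsilon^3)$.

In all other characteristics $q_1=q_2=1$, and $k\mathcal{C}$ is a product of six copies of $k\Delta$.
\end{exm}

\begin{thebibliography}{9}

\bibitem{CW} X.-W. Chen and R. Wang, {\em The finite EI categories of Cartan type}, J. Algebra {\bf 546} (2020), 62--84. Numbering as in arXiv:1811.00294.

\bibitem{CW2} X.-W. Chen and R. Wang, {\em Skew group categories, algebras associated to Cartan matrices and folding of root lattices}, arXiv:2102.08007.

\bibitem{GLS} C. Geiss, B. Leclerc, and J. Schr\"oer, {\em Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. {\bf 209} (2017), 61--158.

\bibitem{Hu} D. Hu, {\em The preprojective algebra of a finite EI quiver}, arXiv:2410.15390.

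\bibitem{Li} L. Li, {\em A characterization of finite EI categories with hereditary category algebras}, J. Algebra {\bf 345} (2011), 213--241. Numbering as in arXiv:1103.0959.

\end{thebibliography}

\end{document}
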